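\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LUC}{\mathsf{LUC}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Mt}{\mathbf{M}_{\mathsf{t}}}
\newcommand{\CBP}{\Lambda^{\mathsf{CBP}}}
\newcommand{\PT}{\mathcal{P}T}
\newcommand{\wstar}{weak$^\ast$\ }
\newcommand{\real}{\mathbb{R}}
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\title{A short proof of Pachl's theorem\\ on measurable centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pachl proved that measurable and topological centres agree in convolution
semigroups over locally compact groups.
This note derives his theorem from textbook facts,
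using one test function and one Baire category argument.
\end{abstract}


\section{Overview}

Let $G$ be a locally compact group and $\LUC(G)$ the Banach space of bounded
functions on $G$ that are uniformly continuous for the right uniformity.
Its dual $\LUC(G)^\ast$ carries the convolution product $\star$,
and contains both the space $\Mt(G)$ of finite signed Radon measures
and the compactification $G^\LUC$ of~$G$.
Lau~\cite{Lau} showed that the translation $\nn\mapsto\mm\star\nn$
is \wstar continuous exactly when $\mm\in\Mt(G)$.
Lau and Pym~\cite{LauPym} obtained the analogue for $G^\LUC$,
and Glasner~\cite{Glasner} treated Borel measurable translations of $G^\LUC$
for discrete~$G$.
Pachl~\cite[Th.~3.1]{Pachl} unified these results:
On any set between $G^\LUC$ and $\LUC(G)^\ast$, only Radon measures give
translations that are CBP measurable, a condition weaker than Borel measurability.

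Pachl recognizes a Radon measure by its pointwise continuity on all bounded
Lipschitz balls.
He places each ball in an orbit closure by his ambitability theorem~\cite{Ambitable},
and transfers measurability to it by a theorem of Fremlin.
He then turns measurability into continuity, using a lemma
from~\cite{ChristensenPachl} and approximation by arbitrarily fine
partitions of unity.
The Berezanski{\u\i}--Fedorova theorem on uniform measures completes his argument.

Here I prove the same theorem by subtracting the Radon part of $\mm$ first.
What remains vanishes on functions of compact support, and the task is to show
that it is zero, which can be checked on one function $h$ at a time.
We cut $h$ into compactly supported pieces and build a test function whose
translates reproduce every sum of pieces.
A non-zero value at $h$ is then ruled out by comparing generic partitions of the
pieces into two and into three classes.
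The pieces need not be small and they add up to $h$ exactly.
Thus the passage from measurability to continuity~\cite[Th.~2.5]{Pachl}
disappears, along with Lipschitz balls and uniform measures.
Of the other ingredients only elementary special cases remain.
They make up the two lemmas of the next section, which are proved in full and
preceded by their sources.
The splitting off of the Radon part is itself standard~\cite[L.~1.1]{GLL};
it occurs in Neufang's proof~\cite{Neufang} of Lau's theorem.


\section{Preliminaries}

Spaces are Hausdorff and scalars are real, as in~\cite{Pachl}.
For a bounded function $f$ on a locally compact group $G$ with identity $e$, put
\[
\omega(f,v):=\sup_{x\in G}\,\abs{f(vx)-f(x)}, \qquad v\in G .
\]
Then $f\in\LUC(G)$ means that $\omega(f,v)\to0$ as $v\to e$.
The space $\LUC(G)$ has the sup norm and includes $C_0(G)$.

A set has the \emph{Baire property} if it differs from an open set by a meagre set.
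A real function is \emph{BP measurable} if it is measurable for the
$\sigma$-algebra of such sets.
A real function $\Phi$ on a space $X$ is \emph{CBP measurable} if
$\Phi\circ\psi$ is BP measurable whenever $K$ is compact and
$\psi\colon K\to X$ is continuous.
The CBP measurable functions form a linear space that contains the continuous ones.
The power set $\PT$ of a set $T$ is given the compact topology of $\{0,1\}^T$.

The first lemma combines two known ideas.
One is that measurability in the sense of category forces a finitely additive
function on $\PT$ to be determined by its values on finite sets;
see Christensen and Pachl~\cite[L.~2.1]{ChristensenPachl}.
The other is that irreducible maps preserve category, which Fremlin exploits in
his proof of~\cite[Th.~2.4]{Pachl}.
The middle paragraph of the proof below is the usual topological zero--one law.

\begin{lemma}
\label{l:category}
Let $\mu\colon\PT\to\real$ be finitely additive and zero on finite sets,
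with $\mu(T)=1$.
Let $\pi$ be a continuous mapping of a compact space $P$ onto $\PT$.
Then there is a closed set $K\subseteq P$ on which $\mu\circ\pi$ is not BP measurable.
\end{lemma}

\noindent
\textbf{Proof}.
Compactness and Zorn's lemma give a minimal closed set $K\subseteq P$ with
$\pi(K)=\PT$.
From now on restrict $\pi$ to $K$.
By minimality,
\begin{equation}
\label{e:minimal}
\text{each open $U\neq\emptyset$ in $K$ includes $\pi^{-1}(W)$
for some open $W\neq\emptyset$ in $\PT$,}
\end{equation}
namely for $W=\PT\setminus\pi(K\setminus U)$.
If $N\subseteq K$ is closed and nowhere dense and $O\subseteq\PT$ is open and
non-empty, then (\ref{e:minimal}) with $U=\pi^{-1}(O)\setminus N$ gives a
non-empty open $W\subseteq O\setminus\pi(N)$.
So $\pi(N)$ is nowhere dense, and $\pi$ maps meagre sets to meagre sets.

Suppose that $\mu\circ\pi$ is BP measurable on $K$.
Then for one of the two complementary sets $\{\mu<\frac12\}$ and
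$\{\mu\geq\frac12\}$, call it $C$, there is a non-empty open $U\subseteq K$
such that $U\cap\pi^{-1}(C)$ is meagre.
With $W$ as in~(\ref{e:minimal}), the set
$W\cap C\subseteq\pi(U\cap\pi^{-1}(C))$ is meagre.
The homeomorphisms $A\mapsto A\bigtriangleup F$ of $\PT$, for finite $F\subseteq T$,
preserve $C$, and finitely many images of $W$ under them cover $\PT$.
Hence $C$ is meagre.

For $k\geq2$ and $1\leq j\leq k$, the mapping $s\mapsto s^{-1}(j)$ from
$\{1,\dots,k\}^T$ to $\PT$ is continuous and open,
so the preimage of $C$ under it is meagre.
By the Baire category theorem in the compact space $\{1,\dots,k\}^T$,
there is a partition of $T$ into $k$ sets none of which belongs to $C$.
If $C=\{\mu<\frac12\}$, take $k=3$ to get $\mu(T)\geq\frac32$.
If $C=\{\mu\geq\frac12\}$, take $k=2$ to get $\mu(T)<1$.
Both contradict $\mu(T)=1$.
\qed

The second lemma supplies the test function.
It starts with a standard partition of unity
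(compare~\cite[L.~4.1]{ChristensenPachl}).
The device of placing prescribed functions on disjoint translates comes from
Neufang's factorization method~\cite{Neufang} and its variants
in~\cite{FNP} and~\cite{Ambitable}.

\begin{lemma}
\label{l:test}
Let $G$ be a non-compact locally compact group and $h\in\LUC(G)$.
There are a set $T$, functions $h_A\in\LUC(G)$ for $A\subseteq T$,
and $f\in\LUC(G)$ with these properties:
\begin{enumerate}
\item[\textup{(i)}]
$h_T=h$, and $h_A$ has compact support when $A$ is finite.
\item[\textup{(ii)}]
For each $x\in G$ the function $A\mapsto h_A(x)$ is finitely additive
and continuous on $\PT$.
\item[\textup{(iii)}]
For each $A\subseteq T$ and each finite $Q\subseteq G$ there is $y\in G$
such that $f(xy)=h_A(x)$ for all $x\in Q$.
\end{enumerate}
\end{lemma}

\noindent
\textbf{Proof}.
Fix a compact symmetric neighbourhood $V$ of $e$ and a maximal set $T\subseteq G$
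for which the sets $Vt$, $t\in T$, are pairwise disjoint.
Then $G=V^2T$, so $T$ is infinite.
Each right translate of $V$ contains at most one point of $T$, and any compact
set $E$ is covered by finitely many such translates.
Therefore
\begin{equation}
\label{e:finite}
\sup_{x\in G}\,\abs{T\cap Ex}<\infty \qquad\text{for every compact } E\subseteq G .
\end{equation}
Choose a continuous $u\colon G\to[0,1]$ that equals $1$ on $V^2$ and has compact
support~$L$, and put
\[
u_A(x):=\sum_{t\in A}u(xt^{-1}), \qquad A\subseteq T,\ x\in G .
\]
Only the terms with $t\in T\cap L^{-1}x$ can be non-zero, and by~(\ref{e:finite})
their number has a bound $n$ independent of $x$.
Thus $0\leq u_A\leq n$ and $\omega(u_A,v)\leq2n\,\omega(u,v)$.
As $u_T\geq1$, the function $g:=h/u_T$ is in $\LUC(G)$.
The functions $h_A:=g\,u_A$ vanish outside $LA$ and satisfy (i) and (ii).
Moreover $\norm{h_A}\leq\norm{h}$, and
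\begin{equation}
\label{e:equi}
\sup_{A\subseteq T}\,\omega(h_A,v)
\leq n\,\omega(g,v)+2n\norm{g}\,\omega(u,v)\to0
\qquad\text{as } v\to e .
\end{equation}

List all pairs of finite sets $A\subseteq F\subseteq T$ as $(A_\alpha,F_\alpha)$,
where $\alpha$ runs through the ordinals below the cardinal $\abs{T}$.
Recursively choose $y_\alpha\in T$ so that the sets $LF_\alpha y_\alpha$ are
pairwise disjoint.
This is possible because each $\beta<\alpha$ excludes only the points of $T$ in the
compact set $(LF_\alpha)^{-1}LF_\beta y_\beta$.
These are finitely many by~(\ref{e:finite}),
so fewer than $\abs{T}$ points are excluded altogether.
Define
\[
f(x):=\sum_\alpha h_{A_\alpha}(xy_\alpha^{-1}), \qquad x\in G .
\]
The term with index $\alpha$ vanishes outside $LF_\alpha y_\alpha$, so at each
point at most one term is non-zero.
Hence $\norm{f}\leq\norm{h}$ and $\omega(f,v)\leq2\sup_A\omega(h_A,v)$,
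and $f\in\LUC(G)$ by~(\ref{e:equi}).

Given $A$ and $Q$ as in (iii), let $F:=T\cap L^{-1}Q$ and let $\alpha$ be the index
of the pair $(A\cap F,F)$.
From $G=LT$ we get $Q\subseteq LF$, and so
$f(xy_\alpha)=h_{A\cap F}(x)=h_A(x)$ for $x\in Q$.
\qed


\section{Measurable centres}

For $f\in\LUC(G)$ and $x,y\in G$ write $f_x(y):=f(xy)$.
Then $f_x\in\LUC(G)$ and $\norm{f_{vx}-f_x}=\omega(f,v)$.
So for $\nn\in\LUC(G)^\ast$ the function $(\nn\bullet f)(x):=\nn(f_x)$ is again in
$\LUC(G)$, and convolution in $\LUC(G)^\ast$ is given by
\[
(\mm\star\nn)(f):=\mm(\nn\bullet f).
\]
Radon measures act on $\LUC(G)$ by integration, and points of $G$ by evaluation.
Subsets of $\LUC(G)^\ast$ carry the \wstar topology.
The closure of $G$ is the compact set $G^\LUC$.

Let $S\subseteq\LUC(G)^\ast$.
Its \emph{topological centre} $\Lambda(S)$ consists of those $\mm\in S$ for which
all the functions $\nn\mapsto(\mm\star\nn)(f)$, $f\in\LUC(G)$, are continuous on~$S$.
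Asking only that they be CBP measurable on $S$ defines the
\emph{measurable centre} $\CBP(S)$.

\begin{theorem}[Pachl]
\label{t:main}
If $G$ is a locally compact group, then
\[
\Lambda(S)=\CBP(S)=S\cap\Mt(G)
\]
for every set $S$ with $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$.
\end{theorem}

\noindent
\textbf{Proof}.
Let $\nu\in\Mt(G)$ and $f\in\LUC(G)$.
The mapping $x\mapsto f_x$ is bounded and norm continuous, hence Bochner integrable
for the Radon measure $\nu$, and
\[
(\nu\star\nn)(f)=\int\nn(f_x)\,d\nu(x)=\nn\Bigl(\int f_x\,d\nu(x)\Bigr)
\]
is a \wstar continuous function of $\nn$.
This gives the well-known inclusions
$S\cap\Mt(G)\subseteq\Lambda(S)\subseteq\CBP(S)$.

Now let $\mm\in\CBP(S)$.
By the Riesz representation theorem there is $\nu\in\Mt(G)$ such that
$\mm_0:=\mm-\nu$ vanishes on $C_0(G)$.
By the previous paragraph, $p\mapsto(\mm_0\star p)(f)$ is CBP measurable on
$G^\LUC\subseteq S$ for every $f\in\LUC(G)$.
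We show that $\mm_0=0$.

Otherwise $\mm_0(h)=1$ for some $h\in\LUC(G)$.
Then $h\notin C_0(G)$, so $G$ is not compact.
Take $T$, $h_A$ and $f$ from Lemma~\ref{l:test}, and put $\mu(A):=\mm_0(h_A)$.
By (i) and (ii), $\mu$ is finitely additive and zero on finite sets, and $\mu(T)=1$.
By (ii), the set
\[
P:=\{(A,p)\in\PT\times G^\LUC \mid p(f_x)=h_A(x)\text{ for all }x\in G\}
\]
is closed, hence compact.
Its projection $\pi$ to $\PT$ is onto:
For fixed $A$, the compact sets $\{p\in G^\LUC\mid p(f_x)=h_A(x)\}$, $x\in G$,
have the finite intersection property by~(iii).
For $(A,p)\in P$ we have
\[
\mu(\pi(A,p))=\mm_0(h_A)=\mm_0(p\bullet f)=(\mm_0\star p)(f).
\]
Since $(A,p)\mapsto p$ is continuous, $\mu\circ\pi$ is BP measurable on every closed
subset of $P$.
This contradicts Lemma~\ref{l:category}.
Hence $\mm=\nu\in\Mt(G)$.
\qed

The two extreme choices of $S$ recover~\cite[Cor.~3.2 and~3.3]{Pachl}.
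For the smaller one, note that elements of $G^\LUC$ are non-zero multiplicative
functionals, and a Radon measure of that kind is a point mass.

\begin{corollary}
For a locally compact group $G$, both centres of $\LUC(G)^\ast$ are equal
to $\Mt(G)$, and both centres of $G^\LUC$ are equal to $G$.
\end{corollary}


\section{A variation and an open problem}

CBP measurability involves all continuous mappings from compact spaces.
A small addition to the proof shows that the inclusion mappings of compact subsets
of $G^\LUC$ are enough.

\begin{theorem}
If $G$ is a locally compact group and $\mm\in\LUC(G)^\ast\setminus\Mt(G)$,
then there are $f\in\LUC(G)$ and a compact subset of $G^\LUC$ on which
$p\mapsto(\mm\star p)(f)$ is not BP measurable.
\end{theorem}

\noindent
\textbf{Proof}.
Here $\mm_0\neq0$, so we can construct $f$, $\mu$ and $P$ as in the proof of
Theorem~\ref{t:main}.
In the notation of the proof of Lemma~\ref{l:test}, choose a continuous function $w$
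that vanishes outside $V$ and has $w(e)=1$, and put
\[
w_A(x):=\sum_{t\in A}w(xt^{-1}), \qquad
f'(x):=\sum_\alpha w_{A_\alpha}(xy_\alpha^{-1}).
\]
The restriction of $w_A$ to $T$ is the indicator function of $A$.
As $V\subseteq L$, the arguments given for $f$ show that $f'\in\LUC(G)$,
and that the point $y_\alpha$ chosen for (iii) also satisfies
$f'(xy_\alpha)=w_A(x)$ for $x\in Q$.
So the compact set $P':=\{(A,p)\in P\mid p\bullet f'=w_A\}$ still projects
onto $\PT$.
On $P'$ the second coordinate determines the first, so $(A,p)\mapsto p$ embeds
$P'$ homeomorphically in $G^\LUC$.
Lemma~\ref{l:category}, applied to $P'$, now gives a compact subset of $G^\LUC$ on
which $p\mapsto(\mm_0\star p)(f)$ is not BP measurable.
The function $p\mapsto(\mm\star p)(f)$ differs from this one by a continuous function.
\qed

Category cannot simply be replaced by measure.
As observed in~\cite[sec.~4]{Pachl}, the analogue of Theorem~\ref{t:main} for
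universal Radon measurability is independent of ZFC already for
$S=\LUC(\mathbb{Z})^\ast$.

Pachl also asks whether $\CBP(\LUC(G)^\ast)$ is the space of uniform measures for
every topological group $G$.
The present proof does not answer that question.
It depends on local compactness both in subtracting the Radon part and in
Lemma~\ref{l:test}.


\end{document}
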